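\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem*{theoremnocounter}{Theorem}
\newtheorem*{cornocounter}{Corollary}
\newtheorem*{quesnocounter}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Odd repetitions of Feige's game]{Odd repetitions of Feige's game:\texorpdfstring{\\}{} Quantum advantage up to the non-signalling bound}
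\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt, Storgaard, Walter and Zhao showed that Feige's game has quantum advantage, and that the advantage vanishes under an even number of parallel repetitions. We show that it returns for every odd number $n\geq 5$ of repetitions. For odd $n\geq 7$ we determine the quantum value: it equals the non-signalling value $\frac23\cdot 2^{-(n-1)/2}$, and a single $6$-dimensional maximally entangled state suffices to attain it. In this range, the state of every optimal strategy contains a maximally entangled pair of qutrits. We also find the classical and non-signalling values for all $n$, and obtain a game whose $k$-fold repetition has quantum advantage exactly when $k$ is odd. No proof relies on a computer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a \emph{nonlocal game} \cite{CHTW}, a referee questions two separated players, Alice and Bob, and accepts or rejects their pair of answers. How well they can do depends on what they share. Shared randomness, entanglement and arbitrary non-signalling correlations lead to the \emph{classical}, \emph{quantum} and \emph{non-signalling values} $\omega_c(G)\leq\omega_q(G)\leq\omega_{ns}(G)$ of a game $G$. The game has \emph{quantum advantage} if the first inequality is strict. In the \emph{$n$-fold parallel repetition} $G^{\times n}$, the players receive the questions of $n$ independent rounds at once and have to win all of them.

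\medskip
\noindent\textbf{\emph{Feige's game.}} The game $G_F$ of Feige \cite{Feige} has independent uniform questions $x,y\in\bit$ and answers $a,b\in\{0,1,\perp\}$. It is won if
\[
(a,b)=(\perp,x)\quad\text{or}\quad(a,b)=(y,\perp),
\]
so one player has to pass while the other guesses the question of the player who passed. Feige observed that one round and two rounds both have classical value $\frac12$. The main result of Schmidt, Storgaard, Walter and Zhao \cite{SSWZ} is that one round has quantum advantage, with $\omega_q(G_F)=\frac9{16}$, and that the game self-tests a maximally entangled pair of qutrits. They also proved that all three values of $G_F^{\times n}$ equal $2^{-n/2}$ for even $n$. For odd $n>1$ they treated only $n=3$, where they obtained $\omega_{ns}=\frac13$ and, by exhaustive search, $\omega_c=\frac5{16}$.

As far as we know, quantum advantage had not been established for any $n>1$. It is not inherited from the single round. For $n=2m+1\geq3$, the optimal quantum strategy for one round combined with $m$ copies of Feige's strategy wins with probability $\frac9{16}2^{-m}$, while classical players already reach $\frac58 2^{-m}$.

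\medskip
\noindent\textbf{\emph{Odd repetitions.}} Our main result extends the advantage to all odd $n\neq3$ and gives the exact quantum value from $n=7$ on.

\begin{theoremnocounter}
Let $n=2m+1$ with $m\geq0$. Then
\[
\omega_c(G_F^{\times n})=\frac1{2^{n+1}}\Big\lfloor\frac{2^{m+3}}3\Big\rfloor
\;<\;\frac1{2^{n+1}}\cdot\frac{2^{m+3}}3=\omega_{ns}(G_F^{\times n}),
\]
and the quantum value satisfies the following.
\begin{itemize}
\item[(i)] For $n\geq7$ we have $\omega_q(G_F^{\times n})=\omega_{ns}(G_F^{\times n})=\frac23\cdot2^{-m}$. This value is attained with the $6$-dimensional maximally entangled state.
\item[(ii)] For $n=5$ we have $\omega_q(G_F^{\times5})\geq\frac{41}{256}>\frac5{32}=\omega_c(G_F^{\times5})$.
\item[(iii)] For $n=3$ we have $\omega_q(G_F^{\times3})<\frac13=\omega_{ns}(G_F^{\times3})$.
\end{itemize}
\end{theoremnocounter}

The values are collected in \Cref{tab:values}. In one round, entanglement closes only $\frac38$ of the gap between the classical and the non-signalling value. From seven rounds on it closes the whole gap.

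\begin{table}[ht]
\centering
{\setlength{\extrarowheight}{5pt}
\begin{tabular}{c||c|c|c|c|c|c}
 & $n=1$ & $n=3$ & $n=5$ & $n=7$ & $n=2m+1\geq7$ & $n$ even\\[4pt]
\hline
$\omega_c$ & $\frac12$ & $\frac5{16}$ & $\boldsymbol{\frac5{32}}$ & $\boldsymbol{\frac{21}{256}}$ & $\boldsymbol{\lfloor 2^{m+3}/3\rfloor\,2^{-n-1}}$ & $2^{-n/2}$\\[4pt]
$\omega_q$ & $\frac9{16}$ & $\boldsymbol{<\frac13}$ & $\boldsymbol{\geq\frac{41}{256}}$ & $\boldsymbol{\frac1{12}}$ & $\boldsymbol{\frac23\cdot2^{-m}}$ & $2^{-n/2}$\\[4pt]
$\omega_{ns}$ & $\frac23$ & $\frac13$ & $\boldsymbol{\frac16}$ & $\boldsymbol{\frac1{12}}$ & $\boldsymbol{\frac23\cdot2^{-m}}$ & $2^{-n/2}$\\[4pt]
\end{tabular}}\vspace{0.3cm}
\caption{The values of $G_F^{\times n}$. Bold entries are new, the others are from \cite{Feige,SSWZ}.}
\label{tab:values}
\end{table}

The two formulas in the theorem show that classical players fall short of the non-signalling value only because $3$ does not divide $2^{m+3}$. Quantum players can get around this obstruction. From two regular tetrahedra in orthogonal copies of $\R^3$ we build $24$ projective measurements which prove the Kochen--Specker theorem \cite{KS} by a count modulo $3$, and we show that they fit exactly into the questions of seven rounds.

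Measuring Kochen--Specker contexts on a maximally entangled state is an old idea \cite{HR,CHTW}. With triangles in place of tetrahedra, our vectors become the $24$ rays of Peres \cite{Peres}, and similar pairs of vectors appear in the parity proofs of Favacchio \cite{Fav}. Counts modulo an odd number correspond to inconsistent linear systems that have operator solutions. Slofstra and Zhang \cite{SZ} found such systems with possibly infinite-dimensional solutions. Finite-dimensional examples are due to Frembs \cite{Frembs}, who also uses configurations of rays, and to van Dobben de Bruyn, van Dobben de Bruyn and Zeman \cite{DDZ}. We do not use these results. The additional difficulty here is that the game is given, and it prescribes which measurements may share an outcome.

\medskip
\noindent\textbf{\emph{Entanglement in optimal strategies.}} The same divisibility forces qutrits into every optimal strategy. Write $\ket{\psi_d}=\frac1{\sqrt d}\sum_{k=1}^d\ket k\otimes\ket k$.

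\begin{theoremnocounter}
Let $n\geq7$ be odd. Up to local isometries, the state of every optimal quantum strategy for $G_F^{\times n}$ is of the form $\ket{\psi_3}\otimes\ket\kappa$.
\end{theoremnocounter}

In contrast to the self-test of \cite{SSWZ}, this statement concerns only the state, and we do not claim that it is robust.

\medskip
\noindent\textbf{\emph{Alternating quantum advantage.}} The authors of \cite{SSWZ} point out that they know no game whose quantum advantage is absent for two repetitions but present for one and for three. The main theorem, together with the even case, provides one.

\begin{cornocounter}
Let $K=G_F^{\times5}$. Then $\omega_q(K^{\times k})>\omega_c(K^{\times k})$ if and only if $k$ is odd.
\end{cornocounter}

Indeed, $K^{\times k}=G_F^{\times5k}$, and $5k$ has the parity of $k$. For $G_F$ itself we do not determine the quantum value for $n=3$ and $n=5$. In particular, the question from \cite{SSWZ} whether three rounds have quantum advantage stays open. It is now the only number of rounds for which this is undecided.

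\begin{quesnocounter}
What are the quantum values of $G_F^{\times3}$ and $G_F^{\times5}$?
\end{quesnocounter}

\section{Preliminaries}

\subsection{Strategies for nonlocal games}

A strategy determines a \emph{correlation} $p(a,b|x,y)$, the distribution of the answers given the questions. We write $\omega(G,p)$ for its winning probability.

\begin{defn}
A correlation is
\begin{enumerate}
\item \emph{deterministic} if $a$ is a function of $x$ and $b$ is a function of $y$;
\item \emph{quantum} if $p(a,b|x,y)=\bra\psi P^x_a\otimes Q^y_b\ket\psi$ for POVMs $\{P^x_a\}_a$, $\{Q^y_b\}_b$ on finite-dimensional spaces and a unit vector $\ket\psi$;
\item \emph{commuting} if $p(a,b|x,y)=\bra\psi P^x_aQ^y_b\ket\psi$ for POVMs on a common Hilbert space such that each $P^x_a$ commutes with each $Q^y_b$;
\item \emph{non-signalling} if Alice's marginal $p_A(a|x)$ is independent of $y$ and Bob's marginal $p_B(b|y)$ is independent of $x$.
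\end{enumerate}
The values $\omega_c$, $\omega_q$ and $\omega_{ns}$ are the suprema of $\omega(G,p)$ over (1), (2) and (4).
\end{defn}

Each class is contained in the next, and shared randomness does not increase $\omega_c$. The supremum defining $\omega_q$ need not be attained, so we will use the following standard fact.

\begin{lem}\label{lem:compact}
Every game $G$ has a commuting strategy that wins with probability at least $\omega_q(G)$.
\end{lem}

\begin{proof}
By Naimark's theorem we may restrict to projective measurements (PVMs). A quantum strategy then defines a state on the tensor product of the universal $C^*$-algebras generated by Alice's and by Bob's PVMs. Its winning probability is the value of this state on a fixed element. By weak-$*$ compactness some state maximizes this value, and its GNS representation is a commuting strategy.
\end{proof}

We use three known strategies for Feige's game.
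\begin{itemize}
\item[(S1)] In $G_F^{\times2}$, the answers $(\perp,x_1)$ for Alice and $(y_2,\perp)$ for Bob win whenever $x_1=y_2$, hence with probability $\frac12$ \cite{Feige}.
\item[(S2)] There is a quantum strategy for $G_F$ that wins with probability $\frac9{16}$ \cite[Section 3.1]{SSWZ}.
\item[(S3)] Choosing uniformly among the pairs $(\perp,x)$, $(y,\perp)$ and $(1-y,1-x)$ is non-signalling and wins $G_F$ with probability $\frac23$ \cite[Section 3.3]{SSWZ}.
\end{itemize}

\subsection{The repeated game as an agreement game}

Feige stated his game as one in which the players must agree on a true statement about one of the two questions. We use this point of view for $n$ rounds.

\begin{defn}
A \emph{label} is a pair $\lambda=(I,z)$ with $I\subseteq\{1,\dots,n\}$ and $z\in\bit^n$. We put $|\lambda|=|I|$ and
\[
X_\lambda=\{\mathbf x\in\bit^n:\mathbf x|_I=z|_I\},\qquad Y_\lambda=\{\mathbf y\in\bit^n:\mathbf y|_{I^c}=z|_{I^c}\}.
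\]
\end{defn}

Given her question $\mathbf x$, Alice's answers are in bijection with the labels $\lambda$ such that $\mathbf x\in X_\lambda$: she passes in the rounds in $I$ and guesses $z_i$ in each round $i\notin I$. Likewise, Bob's answers to $\mathbf y$ correspond to the labels with $\mathbf y\in Y_\lambda$: he guesses $z_i$ in each round $i\in I$ and passes elsewhere. The players win all rounds if and only if they choose the same label.

For a non-signalling correlation $p$, consider the uniform averages
\begin{gather*}
a_\lambda=\mathop{\mathbb E}_{\mathbf x\in X_\lambda}p_A(\lambda|\mathbf x),\qquad
b_\lambda=\mathop{\mathbb E}_{\mathbf y\in Y_\lambda}p_B(\lambda|\mathbf y),\\
w_\lambda=\mathop{\mathbb E}_{\mathbf x\in X_\lambda,\,\mathbf y\in Y_\lambda}p(\lambda,\lambda|\mathbf x,\mathbf y).
\end{gather*}
They satisfy $0\leq w_\lambda\leq\min\{a_\lambda,b_\lambda\}$. Since $|X_\lambda|=2^{n-|\lambda|}$ and $|Y_\lambda|=2^{|\lambda|}$, we have
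\begin{equation}\label{eq:basic}
\omega(G_F^{\times n},p)=2^{-n}\sum_\lambda w_\lambda,\qquad
\sum_\lambda2^{-|\lambda|}a_\lambda=1,\qquad
\sum_\lambda2^{|\lambda|-n}b_\lambda=1.
\end{equation}
For even $n$, adding the last two equations and using $2^{-|\lambda|}+2^{|\lambda|-n}\geq2^{1-n/2}$ gives $\sum_\lambda w_\lambda\leq2^{n/2}$. Together with (S1), this recovers the result of \cite{SSWZ} that all three values equal $2^{-n/2}$.

From now on, $n=2m+1$ and $N=2^m$.

\section{The non-signalling and classical values}

\subsection{The non-signalling value}

We rescale the winning probability to the \emph{score} $W(p)=2^{n+1}\omega(G_F^{\times n},p)$ and introduce the weights
\[
u_\lambda=2^{m+1-|\lambda|},\qquad v_\lambda=2^{|\lambda|-m}.
\]
Their product is $2$. Their sum is $3$ if $|\lambda|\in\{m,m+1\}$, and it is at least $\frac92$ otherwise. In this notation, \eqref{eq:basic} reads
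\begin{equation}\label{eq:budget}
W(p)=2\sum_\lambda w_\lambda,\qquad\sum_\lambda u_\lambda a_\lambda=\sum_\lambda v_\lambda b_\lambda=2N.
\end{equation}

\begin{lem}\label{lem:loss}
Every non-signalling correlation satisfies $W(p)=\frac{8N}3-\sum_\lambda\delta_\lambda$, where
\[
\delta_\lambda:=\tfrac23(u_\lambda a_\lambda+v_\lambda b_\lambda)-2w_\lambda\geq0.
\]
Moreover, $\delta_\lambda=0$ implies $a_\lambda=b_\lambda=w_\lambda$, and this number is zero unless $|\lambda|\in\{m,m+1\}$.
\end{lem}

\begin{proof}
The identity follows from \eqref{eq:budget}. For the rest, write
\[
\tfrac32\delta_\lambda=u_\lambda(a_\lambda-w_\lambda)+v_\lambda(b_\lambda-w_\lambda)+(u_\lambda+v_\lambda-3)w_\lambda,
\]
where all three terms are nonnegative.
\end{proof}

\begin{thm}\label{thm:ns}
We have $\omega_{ns}(G_F^{\times n})=\frac23\cdot2^{-m}$.
\end{thm}

\begin{proof}
The product of (S3) with $m$ copies of (S1) achieves this value. It is optimal by \Cref{lem:loss}, because $2^{-n-1}\cdot\frac{8N}3=\frac23\cdot2^{-m}$.
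\end{proof}

\subsection{Construction of classical strategies}

We use an auxiliary game whose size need not be a power of two.

\begin{defn}
For $k\geq1$, the game $H_k$ is played as follows. Alice receives $(s,x)$ and Bob receives $(t,y)$, independent and uniform in $\{0,\dots,k-1\}\times\bit$. Alice answers $(t',a)$ and Bob answers $(s',b)$. They win if $s'=s$, $t'=t$, and $(a,b)$ wins $G_F$ on $(x,y)$. We put
\[
M_c(k)=4k^2\,\omega_c(H_k),\qquad M_q(k)=4k^2\,\omega_q(H_k).
\]
\end{defn}

Thus $M_c(k)$ and $M_q(k)$ measure the expected number of question pairs that are won.

\begin{lem}\label{lem:aux}
For $*\in\{c,q\}$ and $k,l\geq1$, we have
\[
\omega_*(G_F^{\times n})\geq2^{-n-1}M_*(N)\qquad\text{and}\qquad M_*(k+l)\geq M_*(k)+M_*(l).
\]
\end{lem}

\begin{proof}
Identify $\{0,\dots,N-1\}$ with $\bit^m$. In $G_F^{\times n}$, the players run a strategy for $H_N$ on
\[
(s,x)=\big((x_1,\dots,x_m),x_n\big),\qquad(t,y)=\big((y_{m+1},\dots,y_{2m}),y_n\big).
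\]
Alice answers $(\perp,\dots,\perp,t',a)$ and Bob answers $(s',\perp,\dots,\perp,b)$, with $m$ passes each. They win exactly if they win $H_N$. As $4N^2=2^{n+1}$, this is the first inequality.

For the second, split the $k+l$ indices into blocks of sizes $k$ and $l$, and let the players share the resources of a strategy for $H_k$ and of one for $H_l$. Each player follows the strategy for the block containing their own index. The question pairs with both indices in the same block already give the claimed sum.
\end{proof}

\begin{prop}\label{prop:lower}
For all $k\geq1$, we have $M_c(k)\geq\lfloor8k/3\rfloor$.
\end{prop}

\begin{proof}
By \Cref{lem:aux} it suffices to win $2$, $5$ and $8$ question pairs for $k=1,2,3$. For $k=1$, this is $\omega_c(G_F)\geq\frac12$. For $k=2$, the players answer
\begin{align*}
\text{Alice:}&& (0,x)&\mapsto(0,0), & (1,0)&\mapsto(0,1), & (1,1)&\mapsto(1,\perp),\\
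\text{Bob:}&& (0,0)&\mapsto(0,\perp), & (0,1)&\mapsto(1,\perp), & (1,y)&\mapsto(1,1).
\end{align*}
The three columns account for $2$, $1$ and $2$ winning pairs. This gives the value $\frac5{16}$ for three rounds found in \cite{SSWZ}.

For $k=3$, both players use the rule
\[
(2,x)\mapsto(x,\perp),\qquad(s,x)\mapsto(2,s)\quad\text{for }s\in\bit.
\]
They win the four pairs where Alice receives $(2,x)$ and Bob receives $(x,y)$, and the four pairs with the roles exchanged.
\end{proof}

\subsection{The classical upper bound}

We need an elementary rearrangement inequality. Let $c(s)=\min\{1,\max\{0,s\}\}$, and for $s,t\geq0$ define
\[
\Phi(s,t)=\sum_{i\geq0}c(s-i)\,c(t-i).
\]
In each variable, $\Phi$ is affine between consecutive integers. If $t$ is an integer, then $\Phi(s,t)=\min\{s,t\}$.

\begin{lem}\label{lem:rearr}
If $s_0,\dots,s_k$ and $t_0,\dots,t_k$ lie in $[0,1]$ and have sums $s$ and $t$, then $\sum_is_it_i\leq\Phi(s,t)$.
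\end{lem}

\begin{proof}
Order the pairs so that $(t_i)$ is nonincreasing. Among all sequences in $[0,1]$ with sum $s$, the choice $s_i=c(s-i)$ then maximizes $\sum_is_it_i$. This sequence is nonincreasing, so by the same argument we may next replace $t_i$ with $c(t-i)$.
\end{proof}

\begin{thm}\label{thm:classical}
We have $\omega_c(G_F^{\times n})=2^{-n-1}\lfloor2^{m+3}/3\rfloor$.
\end{thm}

\begin{proof}
The lower bound follows from \Cref{lem:aux} and \Cref{prop:lower}. It remains to show $W(p)\leq\lfloor8N/3\rfloor$ for deterministic $p$. In this case $w_\lambda=a_\lambda b_\lambda$. Put $\alpha_\lambda=u_\lambda a_\lambda\in[0,u_\lambda]$ and $\beta_\lambda=v_\lambda b_\lambda\in[0,v_\lambda]$. Since $u_\lambda v_\lambda=2$, we get from \eqref{eq:budget} that
\[
W(p)=\sum_\lambda\alpha_\lambda\beta_\lambda,\qquad\sum_\lambda\alpha_\lambda=\sum_\lambda\beta_\lambda=2N.
\]

Suppose first that $\alpha_\lambda>2$ for some $\lambda$. Then $u_\lambda\geq4$, so $\beta_\lambda\leq\frac12$, and
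\[
\delta_\lambda=\tfrac23\alpha_\lambda-\beta_\lambda\big(\alpha_\lambda-\tfrac23\big)\geq\tfrac16\alpha_\lambda+\tfrac13>\tfrac23.
\]
\Cref{lem:loss} gives $W(p)<\frac{8N}3-\frac23\leq\lfloor\frac{8N}3\rfloor$. The case $\beta_\lambda>2$ is symmetric.

Now assume $\alpha_\lambda,\beta_\lambda\leq2$ for all $\lambda$. We also have $\beta_\lambda\leq1$ if $|\lambda|\leq m$, and $\alpha_\lambda\leq1$ if $|\lambda|>m$. Define $\sigma,\tau\in[0,N]$ by
\[
\sigma=\sum_{|\lambda|\leq m}\frac{\alpha_\lambda}2,\qquad\tau=\sum_{|\lambda|>m}\frac{\beta_\lambda}2.
\]
Then $\sum_{|\lambda|\leq m}\beta_\lambda=2N-2\tau$ and $\sum_{|\lambda|>m}\alpha_\lambda=2N-2\sigma$. Applying \Cref{lem:rearr} to each of the two classes of labels yields
\[
W(p)\leq2\Phi(\sigma,2N-2\tau)+2\Phi(\tau,2N-2\sigma)=:f(\sigma,\tau).
\]
In each variable, $f$ is affine between consecutive multiples of $\frac12$. Its maximum on $[0,N]^2$ is therefore attained at a point where $2\sigma$ and $2\tau$ are integers. At such a point,
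\[
f(\sigma,\tau)=\min\{2\sigma,4N-4\tau\}+\min\{2\tau,4N-4\sigma\}
\]
is an integer. It is at most $\frac{8N}3$, because $\min\{s,t\}\leq\frac{2s+t}3$. Hence $W(p)\leq\lfloor\frac{8N}3\rfloor$.
\end{proof}

\section{Quantum advantage for odd repetitions}

\subsection{Measurements from two tetrahedra}

For $i=(i_1,i_2)\in\bit^2$, let
\[
g_i=\tfrac1{\sqrt3}\big((-1)^{i_1},(-1)^{i_2},(-1)^{i_1+i_2}\big)\in\R^3.
\]
These are unit vectors with $\langle g_i,g_k\rangle=-\frac13$ for $i\neq k$. In $\R^6=\R^3\oplus\R^3$, put $e_i=(g_i,0)$ and $f_j=(0,g_j)$. For $i,j\in\bit^2$, define the unit vectors
\[
r_{ij}=\tfrac12\big(e_i+\sqrt3\,f_j\big),\qquad r'_{ij}=\tfrac12\big(f_j-\sqrt3\,e_i\big),
\]
and let $R_{ij}$ and $R'_{ij}$ be the rank-one projections onto them. With $\Pi$ and $\Pi'$ the projections onto the first and second copy of $\R^3$, we also define the rank-two projections
\[
E_i=\Pi-\ket{e_i}\bra{e_i},\qquad E'_j=\Pi'-\ket{f_j}\bra{f_j}.
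\]
We regard all of these as operators on $\C^6$.

\begin{lem}\label{lem:pvm}
For all $i,j\in\bit^2$, the following are PVMs:
\begin{gather*}
\mathcal A_{ij}=\{E_i,\,E'_j,\,R_{ij},\,R'_{ij}\},\\
\mathcal B_i=\{E_i\}\cup\{R_{ik}:k\in\bit^2\},\qquad
\mathcal B'_j=\{E'_j\}\cup\{R'_{kj}:k\in\bit^2\}.
\end{gather*}
\end{lem}

\begin{proof}
In each set the ranks add up to $6$, so it suffices to check orthogonality. We have $E_iE'_j=0$. The projection $E_i$ annihilates $e_i$ and every $f_k$, hence every $r_{ik}$ and $r'_{ik}$. Likewise, $E'_j$ annihilates every $r_{kj}$ and $r'_{kj}$. Finally, $\langle r_{ij},r'_{ij}\rangle=\frac14(\sqrt3-\sqrt3)=0$, and for $k\neq l$,
\[
\langle r_{ik},r_{il}\rangle=\langle r'_{kj},r'_{lj}\rangle=\tfrac14\big(1+3\cdot(-\tfrac13)\big)=0.\qedhere
\]
\end{proof}

\begin{rem}
There is no set of these projections that contains exactly one element of each of the $24$ PVMs. To see this, count each $\mathcal A_{ij}$ once and each $\mathcal B_i$ and $\mathcal B'_j$ twice, for a total of $32$. Every $R_{ij}$ and $R'_{ij}$ is counted three times, and every $E_i$ and $E'_j$ six times, but $3\nmid32$. This is the same obstruction as the one in \Cref{thm:classical} for $m=3$, where $2^{m+3}=2\cdot32$.
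\end{rem}

\subsection{Construction of an optimal strategy for seven rounds}

The players share $\ket{\psi_6}$. On question $\mathbf x\in\bit^7$, Alice measures $\mathcal A_{ij}$ with
\[
i=(x_1,x_2),\qquad j=(x_3,x_4).
\]
On question $\mathbf y\in\bit^7$, Bob measures $\mathcal B_{(y_6,y_7)}$ if $y_5=0$, and $\mathcal B'_{(y_6,y_7)}$ if $y_5=1$. Each player converts their own outcome into an answer according to \Cref{tab:answers}.

\begin{table}[ht]
\centering
{\setlength{\extrarowheight}{4pt}
\begin{tabular}{c||c|c}
Outcome & Alice's answer & Bob's answer\\[2pt]
\hline
$R_{ij}$ & $(\perp,\perp,\perp,\perp,0,i_1,i_2)$ & $(i_1,i_2,j_1,j_2,\perp,\perp,\perp)$\\
$R'_{ij}$ & $(\perp,\perp,\perp,\perp,1,j_1,j_2)$ & $(i_1,i_2,j_1,j_2,\perp,\perp,\perp)$\\
$E_i$ & $(\perp,\perp,\perp,x_3,0,i_1,i_2)$ & $(i_1,i_2,y_4,\perp,\perp,\perp,\perp)$\\
$E'_j$ & $(\perp,x_1,\perp,\perp,1,j_1,j_2)$ & $(y_2,\perp,j_1,j_2,\perp,\perp,\perp)$\\
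\end{tabular}}\vspace{0.3cm}
\caption{The answers in the strategy for $G_F^{\times7}$.}
\label{tab:answers}
\end{table}

The idea is that a common outcome tells each player something about the other's measurement, and hence about the other's question. An outcome $R_{ij}$ or $R'_{ij}$ reveals all seven bits that the players use. An outcome $E_i$ or $E'_j$ reveals only five of them, and the two remaining rounds are played with (S1).

\begin{prop}\label{prop:seven}
This strategy wins $G_F^{\times7}$ with probability $\frac1{12}$.
\end{prop}

\begin{proof}
All our projections are real symmetric matrices. So if a projection $P$ belongs to the measurements of both players, then both obtain it with probability
\[
\bra{\psi_6}P\otimes P\ket{\psi_6}=\tfrac16\Tr(PP^T)=\tfrac16\rank P.
\]
Let $i=(x_1,x_2)$ and $j=(x_3,x_4)$. We exhibit four disjoint events on which the players win.

If $(y_5,y_6,y_7)=(0,i_1,i_2)$, which has probability $\frac18$, then Bob measures $\mathcal B_i$. This PVM has $R_{ij}$ and $E_i$ in common with $\mathcal A_{ij}$.
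\begin{itemize}
\item[(1)] If both obtain $R_{ij}$, then Bob guesses $x_1,\dots,x_4$ correctly and Alice guesses $y_5,y_6,y_7$ correctly, in each case while the other player passes. This contributes $\frac18\cdot\frac16=\frac1{48}$.
\item[(2)] If both obtain $E_i$, then they win rounds $1,2,5,6,7$ for the same reason. They win rounds $3$ and $4$ if $x_3=y_4$, and this condition is independent of $y_5,y_6,y_7,x_1,x_2$. This contributes $\frac18\cdot\frac26\cdot\frac12=\frac1{48}$.
\end{itemize}
If $(y_5,y_6,y_7)=(1,j_1,j_2)$, which also has probability $\frac18$, then Bob measures $\mathcal B'_j$. This PVM has $R'_{ij}$ and $E'_j$ in common with $\mathcal A_{ij}$.
\begin{itemize}
\item[(3)] If both obtain $R'_{ij}$, they win all rounds. This contributes $\frac18\cdot\frac16=\frac1{48}$.
\item[(4)] If both obtain $E'_j$, they win rounds $3,\dots,7$, and they win rounds $1$ and $2$ if $x_1=y_2$. This contributes $\frac18\cdot\frac26\cdot\frac12=\frac1{48}$.
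\end{itemize}
The winning probability is thus at least $\frac1{12}$. By \Cref{thm:ns} with $m=3$, it cannot be larger.
\end{proof}

\begin{thm}\label{thm:quantum}
For $n=2m+1\geq7$, we have
\[
\omega_c(G_F^{\times n})<\omega_q(G_F^{\times n})=\omega_{ns}(G_F^{\times n})=\tfrac23\cdot2^{-m},
\]
and there is an optimal quantum strategy with shared state $\ket{\psi_6}$.
\end{thm}

\begin{proof}
Use the strategy above in seven rounds and $m-3$ copies of (S1) in the others. This wins with probability $\frac1{12}2^{3-m}=\frac23\cdot2^{-m}$, which is optimal by \Cref{thm:ns}. The classical value is smaller by \Cref{thm:classical}, since $3\nmid2^{m+3}$.
\end{proof}

\subsection{Quantum advantage for five rounds}

Although (S2) is of no use as a factor in a product strategy, it is useful as a block in the sense of \Cref{lem:aux}.

\begin{prop}\label{prop:five}
We have $\omega_q(G_F^{\times5})\geq\frac{41}{256}>\frac5{32}=\omega_c(G_F^{\times5})$.
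\end{prop}

\begin{proof}
The game $H_1$ is $G_F$, so (S2) gives $M_q(1)\geq\frac94$. By \Cref{lem:aux} and \Cref{prop:lower},
\[
\omega_q(G_F^{\times5})\geq\frac{M_q(4)}{64}\geq\frac{M_c(3)+M_q(1)}{64}\geq\frac{8+\frac94}{64}=\frac{41}{256}.
\]
\Cref{thm:classical} gives $\omega_c(G_F^{\times5})=\frac1{64}\lfloor\frac{32}3\rfloor=\frac5{32}$.
\end{proof}

\section{Strategies that attain the non-signalling value}

Equality in \Cref{lem:loss} imposes linear relations on the measurement operators. We derive them for all odd $n$ and then draw two consequences. Throughout, we index the operators by labels, so $P^{\mathbf x}_\lambda$ is defined for $\mathbf x\in X_\lambda$ and $Q^{\mathbf y}_\lambda$ for $\mathbf y\in Y_\lambda$.

\begin{lem}\label{lem:structure}
Suppose that a commuting strategy with state $\ket\psi$ wins $G_F^{\times n}$ with probability $\frac23\cdot2^{-m}$. Then there are vectors $\ket{\phi_\lambda}$ such that
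\begin{equation}\label{eq:sync}
P^{\mathbf x}_\lambda\ket\psi=(P^{\mathbf x}_\lambda)^2\ket\psi=Q^{\mathbf y}_\lambda\ket\psi=\ket{\phi_\lambda}\qquad\text{for all }\mathbf x\in X_\lambda,\ \mathbf y\in Y_\lambda.
\end{equation}
They vanish unless $|\lambda|\in\{m,m+1\}$, and
\begin{equation}\label{eq:scalar}
\sum_{|\lambda|=m}\ket{\phi_\lambda}=\frac{2N}3\ket\psi.
\end{equation}
\end{lem}

\begin{proof}
By \Cref{lem:loss}, we have $a_\lambda=b_\lambda=w_\lambda$ for all $\lambda$. Fix $\mathbf x\in X_\lambda$ and $\mathbf y\in Y_\lambda$, and write $P=P^{\mathbf x}_\lambda$ and $Q=Q^{\mathbf y}_\lambda$. The operators $P(\id-Q)$ and $(\id-P)Q$ are positive. Their expectations in $\ket\psi$, averaged over $\mathbf x$ and $\mathbf y$, are $a_\lambda-w_\lambda=0$ and $b_\lambda-w_\lambda=0$. So both operators annihilate $\ket\psi$, that is,
\[
P\ket\psi=PQ\ket\psi=Q\ket\psi.
\]
The left side does not depend on $\mathbf y$ and the right side does not depend on $\mathbf x$, so this vector depends only on $\lambda$. Also $P^2\ket\psi=PQ\ket\psi$, which proves \eqref{eq:sync}. The squared norm of $\ket{\phi_\lambda}$ is $a_\lambda$, and by \Cref{lem:loss} this is zero unless $|\lambda|\in\{m,m+1\}$.

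Let $\ket{\Lambda_k}=\sum_{|\lambda|=k}\ket{\phi_\lambda}$. Applying the completeness relations of the POVMs to $\ket\psi$ and averaging over the questions of Alice and of Bob, we obtain
\[
2\ket{\Lambda_m}+\ket{\Lambda_{m+1}}=2N\ket\psi,\qquad\ket{\Lambda_m}+2\ket{\Lambda_{m+1}}=2N\ket\psi.
\]
Solving for $\ket{\Lambda_m}$ gives \eqref{eq:scalar}.
\end{proof}

\subsection{Entanglement in optimal strategies}

\begin{thm}\label{thm:qutrit}
Let $n\geq7$ be odd, and let $\ket\psi$ be the state of an optimal quantum strategy for $G_F^{\times n}$. Then the multiplicity of each nonzero Schmidt coefficient of $\ket\psi$ is divisible by $3$. Consequently, $\ket\psi$ equals $\ket{\psi_3}\otimes\ket\kappa$ up to local isometries, for some bipartite state $\ket\kappa$.
\end{thm}

\begin{proof}
Compressing the POVMs to the local supports of $\ket\psi$ does not change the correlation. We may therefore assume $\ket\psi=\sum_kD_{kk}\ket k\otimes\ket k$ for a positive definite diagonal matrix $D$. By \Cref{thm:quantum}, the strategy satisfies the hypothesis of \Cref{lem:structure}.

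Since $D$ is invertible, an operator $T$ on Alice's space is determined by $(T\otimes\id)\ket\psi$. Hence \eqref{eq:sync} shows that $P_\lambda:=P^{\mathbf x}_\lambda$ is a projection independent of $\mathbf x\in X_\lambda$, and \eqref{eq:scalar} becomes
\begin{equation}\label{eq:sumproj}
\sum_{|\lambda|=m}P_\lambda=\frac{2^{m+1}}3\,\id.
\end{equation}
Equation \eqref{eq:sync} also says that $P_\lambda D=DQ^T$, where $Q=Q^{\mathbf y}_\lambda$ for any $\mathbf y\in Y_\lambda$. Taking adjoints gives $DP_\lambda=Q^TD$, and so
\[
P_\lambda D^2=DQ^TD=D^2P_\lambda.
\]
Thus each $P_\lambda$ restricts to a projection on each eigenspace of $D$. Taking the trace of \eqref{eq:sumproj} on an eigenspace of dimension $d$ shows that $2^{m+1}d/3$ is an integer. Hence $3\mid d$, and grouping equal Schmidt coefficients into triples gives the factorization.
\end{proof}

\subsection{An upper bound for three rounds}

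The conclusion of \Cref{thm:quantum} fails for $n=1$, since $\frac9{16}<\frac23$ \cite{SSWZ}. It also fails for $n=3$, so the smallest odd $n$ with $\omega_q(G_F^{\times n})=\omega_{ns}(G_F^{\times n})$ is either $5$ or $7$.

\begin{prop}\label{prop:three}
We have $\omega_q(G_F^{\times3})<\frac13$.
\end{prop}

\begin{proof}
Otherwise, by \Cref{lem:compact} and \Cref{thm:ns}, some commuting strategy wins with probability exactly $\frac13$. Apply \Cref{lem:structure} with $m=1$ and $N=2$. For all labels $\lambda$ and $\mu$, and any $\mathbf x\in X_\lambda$, $\mathbf y\in Y_\mu$, we get
\begin{equation}\label{eq:nonneg}
\langle\phi_\lambda|\phi_\mu\rangle=\bra\psi P^{\mathbf x}_\lambda Q^{\mathbf y}_\mu\ket\psi\geq0,\qquad\langle\phi_\lambda|\phi_\lambda\rangle=\langle\psi|\phi_\lambda\rangle.
\end{equation}
Consider Alice's questions $000$ and $111$. If $|\lambda|=1$, then $X_\lambda$ contains exactly one of them. If $|\lambda|=2$, it contains at most one of them, and we let $T$ be the set of those $\lambda$ with $|\lambda|=2$ for which it contains one. Adding the completeness relations for the two questions and using \eqref{eq:scalar} gives
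\[
\ket\xi:=\sum_{\lambda\in T}\ket{\phi_\lambda}=2\ket\psi-\sum_{|\lambda|=1}\ket{\phi_\lambda}=\tfrac23\ket\psi.
\]
By \eqref{eq:nonneg},
\[
\tfrac49=\langle\xi|\xi\rangle\geq\sum_{\lambda\in T}\langle\phi_\lambda|\phi_\lambda\rangle=\langle\psi|\xi\rangle=\tfrac23,
\]
a contradiction.
\end{proof}

Theorems \ref{thm:ns}, \ref{thm:classical} and \ref{thm:quantum}, together with Propositions \ref{prop:five} and \ref{prop:three}, prove the main theorem of the introduction.

\end{document}
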